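\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{rem}[defn]{Remark}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{conj}[defn]{Conjecture}

\title{\bf On the spectral gap of the loop gas without reconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Freedman, Nayak and Shtengel obtained a gapless Hamiltonian from the toric code by discarding the terms that reconnect loops. It corresponds to a Glauber dynamics for critical percolation in which interfaces may neither merge nor split. We prove that its spectral gap in any simply connected domain is at least inverse polynomial in the diameter, so that its dynamical exponent is finite. We also prove that the spin autocorrelation in the plane lies between two powers of time.
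\end{abstract}

\section{Introduction}

The ground state of the toric code \cite{Kit03} on the honeycomb lattice is the uniform superposition of all loop configurations, that is, of the interfaces of critical site percolation. Freedman, Nayak and Shtengel \cite{FNS05} introduced a family of Hamiltonians, indexed by a loop amplitude $d$, in which loops can be deformed and microscopic loops can appear and disappear, but strands are never reconnected. For $d=1$ the ground state in a disk is still that of the toric code, but the gap closes. It is expected to behave like $L^{-z}$ in a system of size $L$, where $z$ is called the dynamical exponent. The bounds on $z$ obtained so far are lower bounds. The purpose of this paper is to show that $z$ is finite for $d=1$.

We first describe the model as a Markov chain. We index the hexagons of the honeycomb lattice by $\Z^2$, the neighbours of $x$ being $x\pm(1,0)$, $x\pm(0,1)$ and $x\pm(1,-1)$. Distances and diameters refer to the supremum norm, and $B(x,r)$ is the set of hexagons at distance at most $r$ from $x$. A finite set of hexagons is a \emph{disk} if their union is homeomorphic to a closed disk, or equivalently if the set and its complement are both connected. Let $D$ be a finite set of hexagons. We write $\partial D$ for the set of edges with a hexagon of $D$ on exactly one side. A \emph{boundary condition} is a map $\tau:\partial D\to\{+,-\}$. We call $(D,\tau)$ a \emph{Dobrushin domain} if every connected component $C$ of $D$ is a disk and $\tau$ changes sign at most twice along the cycle $\partial C$. The main example is a disk with $\tau\equiv+$.

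A \emph{configuration} is a colouring $\sigma\in\{+,-\}^D$. Across each of its six edges, a hexagon $x\in D$ sees a colour, given either by $\sigma$ or by $\tau$. We say that $x$ is \emph{flippable} if this cyclic sequence of six colours changes sign at most twice (Figure \ref{figflip}). In this case, changing the colour of $x$ creates or erases a loop of length $6$, or pushes one interface across $x$. In all other cases it would reconnect two or three strands. We write $c_x(\sigma)$ for the indicator that $x$ is flippable, which does not depend on $\sigma(x)$, and $\sigma^x$ for $\sigma$ with the colour of $x$ changed.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.42]
\foreach \dx/\cols/\lab in {0/{0,0,0,0,0,0}/flippable, 9/{35,35,35,0,0,0}/flippable, 18/{35,35,0,35,0,0}/not flippable}{
\begin{scope}[shift={(\dx,0)}]
\foreach \col [count=\i] in \cols {
\begin{scope}[shift={({60*\i}:1.732)}]
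\draw[fill=black!\col] (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\end{scope}}
\node at (0,0) {$x$};
\node at (0,-3.5) {\lab};
\end{scope}}
\end{tikzpicture}
\end{center}
\vspace{-5mm}
\caption{Three possible neighbourhoods of a hexagon $x$.}\label{figflip}
\end{figure}

The \emph{loop dynamics} on $(D,\tau)$ is the following continuous-time chain. Each hexagon has a Poisson clock of rate $1$, and when the clock rings the hexagon receives a fresh uniform colour if it is flippable. Its generator is
\[ \cG f(\sigma)=\frac12\sum_{x\in D}c_x(\sigma)\big(f(\sigma^x)-f(\sigma)\big). \]
The uniform measure is reversible, and on a Dobrushin domain the chain is irreducible (Lemma \ref{irreducible}). We denote by $\gamma(D,\tau)$ the smallest nonzero eigenvalue of $-\cG$.

To recover the Hamiltonian, let $D$ be a disk and put a qubit on each edge of each hexagon of $D$. With $X_e$ and $Z_e$ the Pauli matrices, the model of \cite{FNS05,TTSN08,DN20} at $d=1$ is, up to the normalization of the couplings,
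\[ H_D=\sum_{v}\frac12\Big(1-\prod_{e\ni v}Z_e\Big)+\sum_{x\in D}\frac{\Pi_x}{2}\Big(1-\prod_{e\subset x}X_e\Big). \]
Here $v$ runs over the vertices, and $\Pi_x$ projects on the states in which the occupied edges of $x$ form one arc, possibly empty or full. All the terms are projections, and the vertex terms commute with all the others. The common kernel of the vertex terms is spanned by the loop configurations, which are the interfaces of the colourings of $D$ with $\tau\equiv+$. On this kernel $H_D=-\cG$, and on its orthogonal complement $H_D\geq1$. So $H_D$ has a unique ground state, and its gap is at least $\min(1,\gamma(D,+))$.

\begin{thm}\label{thmgap}
There is a constant $a<\infty$ such that, for all $L\geq2$ and all nonempty Dobrushin domains $(D,\tau)$ of diameter at most $L$,
\[ \gamma(D,\tau)\geq L^{-a}. \]
In particular, the loop dynamics has mixing time $O(L^{a+2})$, and if $D$ is a disk the gap of $H_D$ is at least $L^{-a}$.
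\end{thm}

The same rules define an interacting particle system in the whole plane \cite{Lig85}, which is reversible for critical percolation. Let $(\sigma_t)_{t\geq0}$ be its stationary version. At a fixed time the colours are independent, but their correlations in time are long-ranged.

\begin{thm}\label{thmcorr}
There is a constant $b>0$ such that, for every centred function $f$ of finitely many colours, $\E[f(\sigma_0)f(\sigma_t)]=O(t^{-b})$ as $t\to\infty$. On the other hand, the colour of the hexagon $0$ satisfies
\[ \E[\sigma_0(0)\,\sigma_t(0)]\geq t^{-5/2+o(1)}. \]
\end{thm}

Earlier estimates on the gap of this model go in the opposite direction. Trial states give an upper bound of order $L^{-2}$ \cite{FNS05,FNS08}, and the value $z=2$ was initially proposed. Dai and Nahum \cite{DN20} ruled it out by a better variational bound, which reads $z\geq9/4$ for $d=1$. They also gave a renormalization argument for $z\geq8/3$ and simulations consistent with $z=3$, leaving the value of $z$ open. A power law in time for a local observable at $d=1$ was observed numerically in \cite{TTSN08}. To our knowledge, no subexponential lower bound on the gap was known. Polynomial lower bounds are available for one-dimensional relatives of the model, such as the Motzkin, Fredkin and pair-flip chains \cite{BCMNS12,Mov18,CN18}. For percolation they are known when the dynamics only has to preserve one increasing event, such as a crossing \cite{DM14,CP26}. Finally, see \cite{BO24} for a topology-preserving chain in which loops cannot be created.

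We now outline the proof of Theorem \ref{thmgap}. We would like to lose a constant factor per scale by comparing a domain with smaller blocks, as Lubetzky and Sly did for the critical Ising model \cite{LS12}. The difficulty is that a block crossed by several strands cannot be resampled, since the pairing of the strands is conserved. So we only use blocks that are Dobrushin domains. We obtain them by peeling explorations, after which the unexplored part is uniform and the flips act on it as they do on a smaller system. Explorations with this property were used by Budzinski \cite{Bud17} to bound from below the mixing time of flips on triangulations. Good blocks exist with high probability, but not for rare configurations such as tight spirals, so at first we only control the boundary of sets whose probability is far from $0$ and $1$. To deal with a small set, we peel until its conditional probability reaches $\frac14$. At that time the unexplored part is again a Dobrushin domain, in which the set is no longer small. This step is a Calder\'on--Zygmund stopping argument, and is close in spirit to the localization method of \cite{Eld13,CE22}.

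\section{Planar preliminaries and explorations}

Throughout, $\sigma$ is a uniform configuration under $\P$. For functions on $\{+,-\}^D$, the Dirichlet form of the loop dynamics is
\begin{equation}\label{dirichlet}
\cE_{D,\tau}(f)=-\E[f\,\cG f]=\frac14\sum_{x\in D}\E\Big[c_x(\sigma)\big(f(\sigma^x)-f(\sigma)\big)^2\Big].
\end{equation}
Apart from independence, the proof of Theorem \ref{thmgap} uses only one fact about percolation. It is a standard consequence of the Russo--Seymour--Welsh estimates (see \cite{Nol08}): there are $C_0,\alpha>0$ such that for all $1\leq r\leq r'$,
\begin{equation}\label{onearm}
\P\big(\text{a monochromatic path joins $B(0,r)$ to distance at least $r'$ from $0$}\big)\leq C_0\,(r/r')^{\alpha}.
\end{equation}
We fix an integer $R\geq2$ such that $C_0R^{-\alpha}\leq\frac18$.

Let $(D,\tau)$ be a Dobrushin domain. A \emph{boundary hexagon} is a hexagon of $D$ with an edge in $\partial D$. Since three hexagons meet at each vertex, any hexagon of $D$ that contains a point of $\partial D$ is a boundary hexagon. Given a boundary hexagon $x$ and a colour $s$, \emph{peeling $x$ with colour $s$} means replacing $D$ by $D\setminus\{x\}$ and giving the colour $s$ to the new boundary edges. Let $C$ be the component of $D$ containing $x$. We say that $s$ is \emph{admissible} at $x$ if either no edge of $\partial C$ has colour $s$, or some edge of $\partial C$ with colour $s$ has a vertex in common with $x$. In particular, the colour of any edge of $x$ that lies in $\partial D$ is admissible at $x$.

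\begin{lem}\label{peeling}
Let $(D,\tau)$ be a nonempty Dobrushin domain.
\begin{itemize}
\item[(i)] Peeling a boundary hexagon with an admissible colour produces a Dobrushin domain.
\item[(ii)] There is a boundary hexagon at which both colours are admissible.
\end{itemize}
\end{lem}

\begin{proof}
Let $s$ be admissible at $x$. Only the component $C$ of $x$ is affected by the peeling. The edges of $x$ that are not in $\partial C$ form at most three maximal arcs. Each such arc $J$ is a crosscut of the disk $C$, so it splits $C$ into two disks, and we let $C_J$ be the one that does not contain $x$. The disks $C_J$ are the components of $C\setminus\{x\}$. The boundary of $C_J$ consists of $J$ and of an arc $I$ of $\partial C$ that meets $x$ only at its two endpoints.

The arc $J$ receives the colour $s$, and the colours along $I$ form at most three blocks. Hence the colour changes at most twice along $\partial C_J$, unless these blocks are $-s$, $s$, $-s$. In that case the middle block contains all the edges of $\partial C$ with colour $s$, because these edges form a single arc. So the colour $s$ appears on $\partial C$, but on no edge touching $x$, which contradicts admissibility. This proves (i).

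For (ii), pick a component $C$. If $\tau$ is constant on $\partial C$, any boundary hexagon of $C$ works. Otherwise, take a hexagon of $C$ containing a vertex at which $\tau$ changes sign.
\end{proof}

An \emph{exploration} of $D$ reveals the colours of $\sigma$ one hexagon at a time, in such a way that the next hexagon, and the decision to stop, are functions of the colours already revealed. We write $S$ for the final revealed set and $\cF_S$ for the $\sigma$-algebra generated by $S$ and its colours. We set $D_S=D\setminus S$, with the boundary condition $\tau_S$ given by $\tau$ on $\partial D$ and by the revealed colours elsewhere. If $f$ is a function on $\{+,-\}^D$, then $f_S$ is the function on $\{+,-\}^{D_S}$ obtained by fixing the revealed colours.

\begin{lem}\label{markov}
For any exploration, the restriction of $\sigma$ to $D_S$ is uniform conditionally on $\cF_S$. Moreover, for every $f$,
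\[ \E\big[\cE_{D_S,\tau_S}(f_S)\big]\leq\cE_{D,\tau}(f). \]
\end{lem}

\begin{proof}
For a fixed set $S_0$, the event $\{S=S_0\}$ depends only on the colours in $S_0$, which gives the first claim. A hexagon of $D_S$ sees the same six colours in $(D_S,\tau_S)$ as in $(D,\tau)$. Therefore
\[ \cE_{D_S,\tau_S}(f_S)=\frac14\,\E\Big[\sum_{x\in D\setminus S}c_x(\sigma)\big(f(\sigma^x)-f(\sigma)\big)^2\,\Big|\,\cF_S\Big], \]
and we conclude by taking expectations.
\end{proof}

The next lemma shows that we can remove a prescribed region from a Dobrushin domain and stay in the class of Dobrushin domains, at the price of also revealing some monochromatic paths. No regularity of $D$ is needed.

\begin{lem}\label{remove}
Let $(D,\tau)$ be a Dobrushin domain, and let $Q$ be a connected set of hexagons containing a boundary hexagon of $D$. There is an exploration such that, for every $\sigma$:
\begin{itemize}
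\item[(i)] $(D_S,\tau_S)$ is a Dobrushin domain,
\item[(ii)] $D_S\cap Q=\emptyset$,
\item[(iii)] every hexagon of $S\setminus Q$ is adjacent to a monochromatic path of $D$ that starts in $Q$.
\end{itemize}
\end{lem}

\begin{proof}
We will give each revealed hexagon a \emph{label} in $\{+,-\}$, which may differ from its colour. Let $D_k$ be the unexplored set after $k$ steps. It carries two boundary conditions, both equal to $\tau$ on $\partial D$. On the other edges, the first one, $\tau_k$, is given by the revealed colours, and the second one, $\tau_k^*$, by the labels. Call an edge $e\in\partial D_k$ \emph{active} if $\tau_k(e)\neq\tau_k^*(e)$, or if the hexagon of $D_k$ containing $e$ belongs to $Q$. As long as there is an active edge, we choose one, say $e$, by a deterministic rule. We reveal the hexagon of $D_k$ that contains $e$, and give it the label $\tau_k^*(e)$.

This label is admissible for $(D_k,\tau_k^*)$, so by Lemma \ref{peeling} and induction, $(D_k,\tau_k^*)$ is always a Dobrushin domain. When the exploration stops we have $\tau_k=\tau_k^*$, which proves (i).

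At that time no hexagon of $D_S\cap Q$ is a boundary hexagon of $D_S$, so all the neighbours of such a hexagon belong to $D_S$. If $D_S\cap Q$ were nonempty, the connectedness of $Q$ would give $Q\subset D_S$. The boundary hexagon of $D$ contained in $Q$ would then be a boundary hexagon of $D_S$, a contradiction. This proves (ii).

Finally, let $x\in S\setminus Q$ have label $s$. It was revealed through an edge at which the two boundary conditions disagreed. On the other side of this edge is a hexagon $y_1$, revealed before $x$, with label $s$ and colour $-s$. If $y_1\notin Q$, the same reasoning gives a neighbour $y_2$ of $y_1$, revealed before $y_1$, with label $s$ and colour $-s$, and so on. This sequence is finite, so it ends in $Q$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thmgap}}

For a Dobrushin domain $(D,\tau)$, let $\kappa(D,\tau)$ be the smallest $\kappa\geq0$ such that
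\[ \Var(\one_A)\leq\kappa\,\cE_{D,\tau}(\one_A)\qquad\text{for all }A\subset\{+,-\}^D. \]
It is finite by Lemma \ref{irreducible}, and it vanishes if $D$ is empty. Let $\kappa(L)$ be the maximum of $\kappa(D,\tau)$ over the Dobrushin domains of diameter at most $L$. There are finitely many of them up to translation, so $0<\kappa(L)<\infty$. The theorem will follow from a doubling inequality.

\begin{prop}\label{doubling}
For every integer $\ell\geq1$, we have $\kappa(4R\ell)\leq 8^{(4R+1)^2}\,\kappa(2R\ell)$.
\end{prop}

We say that a set $A$ of configurations is \emph{balanced} if $\frac14\leq\P(A)\leq\frac12$, in which case $\Var(\one_A)\geq\frac3{16}$. We begin by showing that it is enough to consider balanced sets, provided we consider them in all subdomains.

\begin{lem}\label{localization}
Let $(D,\tau)$ be a Dobrushin domain and let $\beta>0$. Assume that $\cE_{D',\tau'}(\one_{A'})\geq\beta$ for every Dobrushin domain $(D',\tau')$ with $D'\subset D$ and every balanced $A'\subset\{+,-\}^{D'}$. Then $\kappa(D,\tau)\leq\frac1{2\beta}$.
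\end{lem}

\begin{proof}
Let $A\subset\{+,-\}^D$. Replacing $A$ by its complement if needed, we may assume $\P(A)\leq\frac12$. We explore $D$ by revealing at each step a boundary hexagon of the unexplored set at which both colours are admissible. By Lemma \ref{peeling}, such a hexagon exists as long as the unexplored set is nonempty, and the unexplored set is always a Dobrushin domain, whatever colours we find.

Let $M_k$ be the conditional probability of $A$ after $k$ steps. We stop at the first time $k\geq0$ such that $M_k\geq\frac14$, or when all of $D$ has been revealed. Let $G\in\cF_S$ be the event that $M_k\geq\frac14$ at the final time. If $\sigma\in A$, then the martingale would reach $1$ once everything is revealed, so $A\subset G$.

Given the first $k-1$ steps, $M_{k-1}$ is the average of the two possible values of $M_k$, so $M_k\leq2M_{k-1}$. Since $M_0\leq\frac12$, it follows that on $G$ we have
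\[ \tfrac14\leq\P(A\,|\,\cF_S)\leq\tfrac12 . \]
This has two consequences. First, $\P(A)=\E[\one_G\,\P(A\,|\,\cF_S)]\leq\frac12\P(G)$. Second, on $G$ the function $(\one_A)_S$ is the indicator of a balanced set of configurations of $(D_S,\tau_S)$. By Lemma \ref{markov} and our assumption,
\[ \cE_{D,\tau}(\one_A)\geq\beta\,\P(G)\geq2\beta\,\P(A)\geq2\beta\Var(\one_A).\qedhere \]
\end{proof}

We now fix $\ell\geq1$ and partition $\Z^2$ into the \emph{cells} $\ell(i,j)+\{0,\dots,\ell-1\}^2$, for $(i,j)\in\Z^2$. Each cell is a connected set of hexagons. We will argue by induction on the number of cells that a domain intersects. The following lemma is a Poincar\'e inequality with an additive error, which is small enough to be harmless for balanced sets.

\begin{lem}\label{weak}
Let $m\geq1$ and $K>0$ be such that $\kappa(D',\tau')\leq K$ for every Dobrushin domain that intersects at most $m-1$ cells. Let $(D,\tau)$ be a Dobrushin domain that intersects at most $m$ cells and has diameter larger than $2R\ell$. Then for every $A\subset\{+,-\}^D$,
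\[ \Var(\one_A)\leq2K\,\cE_{D,\tau}(\one_A)+\frac1{16}. \]
\end{lem}

\begin{proof}
One of the two coordinates varies by more than $2R\ell$ on $D$. Let $x_1,x_2\in D$ minimize and maximize this coordinate. They are boundary hexagons, and the sets $U_i=D\cap B(x_i,R\ell)$, for $i=1,2$, are disjoint. Let $Q_i$ be the cell containing $x_i$, and let $S_i$ be the set revealed by the exploration of Lemma \ref{remove} applied to $Q_i$.

Set $f=\one_A$. By parts (i) and (ii) of Lemma \ref{remove}, the unexplored set $D_{S_i}$ is a Dobrushin domain that intersects at most $m-1$ cells. Since $f_{S_i}$ is an indicator function, our assumption and Lemma \ref{markov} give
\begin{equation}\label{block}
\E\big[\Var(f\,|\,\cF_{S_i})\big]\leq K\,\E\big[\cE_{D_{S_i},\tau_{S_i}}(f_{S_i})\big]\leq K\,\cE_{D,\tau}(f).
\end{equation}

We have $Q_i\subset B(x_i,\ell)$. So by part (iii) of Lemma \ref{remove}, if $S_i\not\subset U_i$, then a monochromatic path of $D$ joins $B(x_i,\ell)$ to distance at least $R\ell$ from $x_i$. By \eqref{onearm} and our choice of $R$, this has probability at most $\frac18$. We now set
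\[ h_i=\begin{cases}\E[f\,|\,\cF_{S_i}]&\text{if }S_i\subset U_i,\\ \frac12&\text{otherwise.}\end{cases} \]
To compute $h_i$, we can run the exploration until it either stops or asks for a hexagon outside $U_i$. Hence $h_i$ depends only on the colours in $U_i$, and by \eqref{block},
\[ \E\big[(f-h_i)^2\big]\leq K\,\cE_{D,\tau}(f)+\frac14\cdot\frac18 . \]
Let $f_i$ be the conditional expectation of $f$ given the colours in $U_i$. Among the functions of these colours it is the closest to $f$ in $L^2$, so
\begin{equation}\label{twoblocks}
\Var(f)-\Var(f_i)=\E\big[(f-f_i)^2\big]\leq K\,\cE_{D,\tau}(f)+\frac1{32}.
\end{equation}
As $U_1$ and $U_2$ are disjoint, the centred functions of the colours in $U_1$ are orthogonal to those of the colours in $U_2$. Therefore $\Var(f_1)+\Var(f_2)\leq\Var(f)$. Summing \eqref{twoblocks} over $i=1,2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{doubling}]
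We claim that $\kappa(D,\tau)\leq8^m\kappa(2R\ell)$ for every Dobrushin domain that intersects at most $m$ cells. For $m=0$ the domain is empty and there is nothing to prove. Let $m\geq1$, assume the claim for $m-1$, and set $K=8^{m-1}\kappa(2R\ell)$. Let $(D,\tau)$ intersect at most $m$ cells. Consider a Dobrushin domain $(D',\tau')$ with $D'\subset D$, and a balanced set $A'\subset\{+,-\}^{D'}$.
\begin{itemize}
\item If $D'$ has diameter at most $2R\ell$, then $\cE_{D',\tau'}(\one_{A'})\geq\frac{3}{16\,\kappa(2R\ell)}\geq\frac1{16K}$.
\item Otherwise, Lemma \ref{weak} applies to $(D',\tau')$ and gives $\frac3{16}\leq2K\,\cE_{D',\tau'}(\one_{A'})+\frac1{16}$. So again $\cE_{D',\tau'}(\one_{A'})\geq\frac1{16K}$.
\end{itemize}
Lemma \ref{localization} with $\beta=\frac1{16K}$ yields $\kappa(D,\tau)\leq8K$, which proves the claim. The proposition follows, since a set of diameter at most $4R\ell$ intersects at most $(4R+1)^2$ cells.
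\end{proof}

It remains to pass from $\kappa$ to the spectral gap. Let $L\geq2$ and $j=\lceil\log_2L\rceil\leq2\log_2L$. Applying Proposition \ref{doubling} with $\ell=1,2,\dots,2^{j-1}$, we obtain
\[ \kappa(L)\leq\kappa(2R\,2^j)\leq\kappa(2R)\,L^{6(4R+1)^2}. \]
Let $(D,\tau)$ be a nonempty Dobrushin domain of diameter at most $L$, and let $N=|D|\leq(L+1)^2$. The matrix $I+\cG/N$ is a reversible transition matrix with spectral gap $\gamma(D,\tau)/N$. Its conductance is
\[ \Phi=\min_{0<\P(A)\leq1/2}\frac{\cE_{D,\tau}(\one_A)}{N\,\P(A)}\geq\frac1{2N\kappa(L)}. \]
Cheeger's inequality \cite{SJ89} states that the spectral gap of a finite reversible chain is at least $\Phi^2/2$. Hence
\[ \gamma(D,\tau)\geq\frac1{8(L+1)^2\kappa(L)^2}, \]
which is at least $L^{-a}$ for a suitable constant $a$. The mixing time in total variation is at most $\gamma(D,\tau)^{-1}\log(4\cdot2^N)$, see \cite{LPW09}, and the statement on $H_D$ was reduced to the bound on $\gamma(D,+)$ in the introduction. This proves Theorem \ref{thmgap}.

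\section{Proof of Theorem \ref{thmcorr}}

In this section $\sigma$ is a uniform colouring of the plane. We denote by $(P_t)$ the semigroup of the dynamics, which is self-adjoint on $L^2(\P)$, and by $\cE$ its Dirichlet form, given by \eqref{dirichlet} with a sum over all hexagons (see \cite[Chapter IV]{Lig85}). Note that $\E[f(\sigma_0)f(\sigma_t)]=\E[f\,P_tf]=\E[(P_{t/2}f)^2]$.

\paragraph{Upper bound.}
Let $f$ be a centred function of the colours in $B(0,k)$, with $|f|\leq1$, and let $g=P_tf$. Then $|g|\leq1$, and the spectral theorem gives $\cE(g)\leq\sup_{\lambda\geq0}\lambda e^{-2\lambda t}\leq1/t$.

Let $r>k+1$ be an integer. We reveal all the hexagons outside $B(0,r)$. Then, as long as some unrevealed hexagon is adjacent to a revealed hexagon of colour $-$, we reveal it. The final revealed set $S$ is connected, so each component of the unexplored set $D_S$ is a disk. Moreover, all the edges of $\partial D_S$ have colour $+$. So $(D_S,+)$ is a Dobrushin domain of diameter at most $2r$. Theorem \ref{thmgap} and the argument of Lemma \ref{markov} give
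\[ \E\big[\Var(g\,|\,\cF_S)\big]\leq(2r)^a\,\cE(g)\leq(2r)^a/t . \]
If $B(0,k)\subset D_S$, then $\E[f\,|\,\cF_S]=0$. Otherwise, a path of colour $-$ joins $B(0,k+1)$ to the complement of $B(0,r)$. By the Cauchy--Schwarz inequality and \eqref{onearm},
\[ \E[fg]=\E\big[f\,(g-\E[g|\cF_S])\big]+\E\big[\E[f|\cF_S]\,\E[g|\cF_S]\big]\leq\Big(\frac{(2r)^a}{t}\Big)^{1/2}+C_0\Big(\frac{k+1}{r}\Big)^{\alpha}. \]
The choice $r=\lfloor t^{1/(2a)}\rfloor$ proves the upper bound with $b=\min\big(\frac14,\frac{\alpha}{2a}\big)$.

\paragraph{Lower bound.}
Let $t\geq1$ and $L=\lceil20t\rceil$. Let $f(\sigma)=\sigma(0)$, and let $g$ be the indicator that a path of colour $+$ crosses the rhombus $B(0,L)$ from left to right. By the value of the four-arm exponent \cite{SW01} and Kesten's separation of arms (see \cite{Nol08}),
\begin{equation}\label{pivotal}
\E[fg]=\tfrac12\,\P(0\text{ is pivotal for the crossing})=L^{-5/4+o(1)}.
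\end{equation}
We will see that this correlation survives until time $t$, because the dynamics can only change $g$ on the boundary of the rhombus.

Suppose that $x$ is flippable and at distance less than $L$ from $0$. Its neighbours lie in $B(0,L)$, and those of colour $+$ form one arc. So any crossing through $x$ can be rerouted around $x$, and $g(\sigma^x)=g(\sigma)$. Hence only the set $W$ of the $8L$ hexagons at distance exactly $L$ from $0$ contributes to $\cG g$, and
\begin{equation}\label{derivative}
\frac{\mathrm d}{\mathrm ds}\E[g\,P_sf]=-\frac14\sum_{x\in W}\E\Big[c_x(\sigma)\big(g(\sigma^x)-g(\sigma)\big)\big(P_sf(\sigma^x)-P_sf(\sigma)\big)\Big].
\end{equation}
Fix $x\in W$ and $s\leq t$, and run the dynamics from $\sigma$ and from $\sigma^x$ with the same clocks and the same fresh colours. A first disagreement at a hexagon other than $x$ can only appear when its clock rings while there is a disagreement at one of its neighbours. So a disagreement at $0$ at time $s$ requires a path of $L$ distinct hexagons, starting at $0$, whose clocks ring at decreasing times in $[0,s]$. This has probability at most $6^Ls^L/L!\leq(6et/L)^L\leq(0.82)^L$. Thus $|P_sf(\sigma^x)-P_sf(\sigma)|\leq2\,(0.82)^L$. Integrating \eqref{derivative}, we get
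\[ \big|\E[g\,P_tf]-\E[fg]\big|\leq4tL\,(0.82)^L . \]
Since $|g|\leq1$, this and \eqref{pivotal} imply
\[ \E[f\,P_{2t}f]=\E\big[(P_tf)^2\big]\geq\E[g\,P_tf]^2=t^{-5/2+o(1)}, \]
which completes the proof of Theorem \ref{thmcorr}.

\medskip

Let us close by saying what our results leave open.

\begin{rem}
The exponent $a$ produced by the proof is of order $R^2$. It is very far from the value $z\approx3$ suggested by the simulations of \cite{DN20}, and we do not prove that $\log\gamma/\log L$ converges on boxes. Our argument also does not cover the winding sectors of the torus, where the unexplored region may be crossed by several strands whose pairing is prescribed.
\end{rem}

\begin{rem}
For a general amplitude $d>0$, the stationary measure gives a weight $d^2$ to each loop. Dobrushin domains are still natural in this setting: each component is crossed by at most one strand, so its conditional law does not depend on the connections made outside. However, Lemma \ref{weak} uses independence and \eqref{onearm}. For $d\neq1$ one would need substitutes for both that are uniform in the shape of the domain, and we have not established them.
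\end{rem}

We nevertheless expect the same behaviour along the whole critical line of \cite{FNS05}.

\begin{conj}
For every $0<d\leq\sqrt2$, the gap of the Hamiltonian with loop amplitude $d$ on the rhombus $B(0,L)$ is at least inverse polynomial in $L$.
\end{conj}

\appendix

\section{Irreducibility in Dobrushin domains}

We check here the irreducibility statement that was used to start the induction over scales.

\begin{lem}\label{irreducible}
The loop dynamics on any Dobrushin domain $(D,\tau)$ is irreducible.
\end{lem}

\begin{proof}
We argue by induction on $|D|$, the empty case being trivial. Let $x$ be a boundary hexagon at which both colours are admissible, and let $C$ be its component. For each colour $s$, peeling $x$ with colour $s$ gives a smaller Dobrushin domain by Lemma \ref{peeling}. So all the configurations with $\sigma(x)=s$ communicate, and it only remains to find one configuration in which $x$ is flippable.

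As seen in the proof of Lemma \ref{peeling}, the cycle $\partial C$ is obtained from the boundary of $x$ by replacing each arc $J$ by the corresponding arc $I$. Hence the edges of $x$ that lie in $\partial C$ appear in the same cyclic order around $x$ and along $\partial C$, and their colours change sign at most twice. Going around $x$, give each neighbour of $x$ in $D$ the colour of the last such edge encountered before it. This creates no new sign change, so $x$ is flippable.
\end{proof}

\end{document}
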